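# Stable dark matter-wave solitons at every contrast of a periodic, piecewise-constant nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dark solitons of a Bose–Einstein condensate whose scattering length alternates periodically between two positive values have been predicted to be always unstable. We prove that linearly stable dark solitons exist for every ratio of the two values other than one. They are stable because their oscillation frequency falls in a Bragg gap of the sound spectrum. When the layer containing the soliton is wide, we obtain the whole stability diagram: finitely many explicit windows of lattice periods, with exponentially accurate endpoints, and instability outside them. At weak contrast, windows exist precisely when the product of the relative contrast and the scaled layer width exceeds a threshold that tends to $\pi/(3\sqrt3)$. All results are analytical and concern the infinite, defect-free lattice.

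## I. Introduction

A dark soliton in a repulsive condensate has negative effective mass, so emission of sound amplifies its oscillations [1]. Pelinovsky and Kevrekidis [2] analyzed this mechanism for small decaying potentials. They found that a pinned black soliton is generically unstable, through either a real eigenvalue pair or a complex quartet.

A soliton can also be pinned by a periodic modulation of the scattering length. Such nonlinear lattices have been studied extensively [3] and realized experimentally [4]. Rodrigues *et al.* [5] considered the two-valued, piecewise-constant case. From a formal extension of Ref. [2] and from numerical computations, they concluded that all its dark solitons are unstable.

Later work proved the existence of dark solitons on periodic backgrounds [6] and examined them numerically in harmonically trapped nonlinear lattices [7]. Narrow stability intervals were found numerically for solitons attached to defects of a nonlinear lattice [8]. In discrete models, dark solitons can be stable at weak coupling [9], and the instabilities near the continuum limit have recently been treated by exponential asymptotics [10]. We know of no rigorous stability diagram for the model of Ref. [5], and no earlier proof that an arbitrarily weak periodic modulation can stabilize a pinned dark soliton.

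Here we supply both. We show that the conclusion of Ref. [5] fails at every contrast, determine where it fails for wide layers and for weak lattices, and prove it in the perturbative limit for which it was derived. The physical mechanism has precedents. Band gaps inhibit spontaneous emission in optics [11], and simulations show that deep optical lattices can confine the sound emitted by a dark soliton [12]. Our contribution is a controlled comparison between the width of a gap and the radiative growth rate, which turn out to be of the same order in the soliton frequency.

Section II gives the model and the results. Section III treats the stationary solitons, and Section IV their stability. Section V concludes.

## II. Setup and model

We consider the Gross–Pitaevskii equation
$$
i\phi_t=-\tfrac12\phi_{zz}+g(z)|\phi|^2\phi, \tag{1}
$$
with
$$
g(z)=\begin{cases}1,&\operatorname{dist}(z,L\mathbb Z)<a/2,\\ G,&\text{otherwise},\end{cases}\qquad 0<a<L. \tag{2}
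$$
The chemical potential is scaled to one. In the notation of Ref. [5], $G=g_1/g_0$, $a=\sqrt\mu\,L_1$, and our $L$ is $\sqrt\mu$ times the period. We write $\epsilon=G-1$ and $b=L-a$, and denote the set of interfaces by $\Sigma$.

Stationary states $\phi=e^{-it}u$ satisfy
$$
-\tfrac12u''+gu^3=u. \tag{3}
$$
Let $U$ be the positive periodic solution. The *dark soliton* is the odd solution $u$ that is positive for $z>0$ and approaches $U$ at $+\infty$. It is centered at a minimum of $g$ if $G>1$ and at a maximum if $G<1$, so both configurations of Ref. [5] are included.

Writing $\phi=e^{-it}(u+p+iq)$ and linearizing gives
$$
p_t=\mathcal L_-q,\qquad q_t=-\mathcal L_+p, \tag{4}
$$
where
$$
\mathcal L_-=-\tfrac12\partial_z^2+V-1,\qquad \mathcal L_+=\mathcal L_-+2V,\qquad V=gu^2 .
$$
The eigenfrequencies $\omega$ are determined by
$$
\mathcal L_+p=\omega q,\qquad \mathcal L_-q=\omega p. \tag{5}
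$$

The soliton is *unstable* if (5) has a nonzero $L^2$ solution with $\omega\notin\mathbb R$. The instability is *exponential* if $\omega^2<0$ and *oscillatory* if $\omega^2\notin\mathbb R$.

The soliton is *linearly stable* if, for all $H^1$ solutions of (4) and all times, the quantity $\langle|\mathcal L_+|p,p\rangle+\langle|\mathcal L_-|q,q\rangle$ is bounded by a fixed multiple of its initial value.

For $G>1$, put $r=G^{-1/4}$ and
$$
\begin{gathered}
\Omega^2=32\,\frac{1-r}{1+r}\,e^{-a},\\
A=(G-1)a-G(1-r)(1-r^3),\qquad B=(1-G^{-1})a+2(1-r)(1-r^3),\\
D=A+B,\qquad \beta_n=\frac{n\pi}{4GD}\quad(n\ge1),\qquad \beta_*=\frac{3\sqrt3}{8}.
\end{gathered}\tag{6}
$$
For $0<\beta<\beta_*$, let $s_-<\frac14<s_+$ be the two roots in $(0,1)$ of
$$
4s(1-s)^3=\beta^2 .
$$
For $\beta\ge\beta_*$, set $s_\pm=\frac14$. The window endpoints are
$$
L_n^\pm=\frac{n\pi}{\Omega}-A+D\,\tau_\pm(\beta_n),\qquad \tau_\pm=s_\pm(2s_\pm-1). \tag{7}
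$$

**Theorem 1 (wide layers).** *Fix $\Gamma>1$. There are $a_0,c_0>0$ such that the following holds for all $G\in[\Gamma^{-1},\Gamma]$, $a\ge a_0$ and $L>a$, with $\delta=e^{-c_0a}$.*

1. *If $G<1$, the soliton is exponentially unstable.*
2. *If $G>1$ and $L_n^-+\delta\le L\le L_n^+-\delta$ for some $n$ with $\beta_n<\beta_*$, the soliton is linearly stable.*
3. *If $G>1$ and $L\notin[L_n^--\delta,L_n^++\delta]$ for every $n$ with $\beta_n\le\beta_*+\delta$, the soliton has an oscillatory instability.*

For any fixed $G>1$ and $a\to\infty$, the number of windows is therefore asymptotic to $\frac{3\sqrt3}{2\pi}(G^2-1)a$. The first has width asymptotic to $(G-G^{-1})a$.

**Theorem 2 (weak contrast).** *For every $\vartheta>0$ there is $\epsilon_0>0$ such that the following holds for $0<|\epsilon|\le\epsilon_0$ and all $a>0$.*

1. *If $\epsilon a\ge\frac{\pi}{3\sqrt3}+\vartheta$, the soliton is linearly stable for a nonempty open interval of periods $L$.*
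2. *If $\epsilon a\le\frac{\pi}{3\sqrt3}-\vartheta$, the soliton is unstable for every $L>a$ at which $\ker\mathcal L_+=\{0\}$. This condition holds automatically for $a\ge a_0$.*

Throughout, positive constants $c,C,\nu$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\Gamma$. The decay rate $\nu$ may be decreased finitely many times. We write $o_*$ for a quantity bounded by $Ce^{-ca}$, so that $a^ko_*=o_*$ for fixed $k$. Both theorems concern the regime in which
$$
\eta=\frac{|\epsilon|}{1+a}
$$
is small. Inner products and $L^2$ norms refer to $(0,\infty)$ unless stated otherwise.

## III. Stationary dark solitons

### A. Existence and comparison estimates

For the moment, let $g$ be any measurable function with values in $[\Gamma^{-1},\Gamma]$. The constants $(\sup g)^{-1/2}$ and $(\inf g)^{-1/2}$ are a subsolution and a supersolution of (3). So are their products with $\tanh z$ on the half-line. As in Ref. [6], we obtain solutions $U\asymp1$ and $u\asymp\tanh z$ between these bounds.

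With a Dirichlet condition at zero, $\mathcal L_-\ge0$, because $u$ is a positive solution of $\mathcal L_-u=0$. Hence, for $0<\alpha<1$ and any bounded potential $V_1\ge c\tanh^2z$,
$$
\langle(\mathcal L_-+V_1)w,w\rangle\ge\alpha\left(\tfrac12\|w'\|^2-\|w\|^2\right)+c\|w\tanh z\|^2 .
$$
Since $\int_0^{1/2}w^2\le\frac14\|w'\|^2$, a small $\alpha$ makes the right side at least $c\|w\|_{H^1}^2$. The corresponding statement on the line, with $U$ in place of $u$, is immediate.

Coercivity survives conjugation by weak exponential weights [13]. The Green functions of these operators, and their $z$-derivatives, therefore decay exponentially. The same holds with a Dirichlet condition at any point $x>0$.

Let $R$ be the Dirichlet inverse of $\mathcal L_+$, and let $R_\infty$ be the inverse of $-\frac12\partial_z^2+3gU^2-1$ on the line. Their kernels satisfy
$$
0\le R(z,y),\ R_\infty(z,y)\lesssim e^{-\nu|z-y|}. \tag{8}
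$$

If $\tilde g$ is a second coefficient, then
$$
[\mathcal L_-+g(u\tilde u+\tilde u^2)](u-\tilde u)=(\tilde g-g)\tilde u^3,
$$
and similarly for $U-\tilde U$. Set $\Delta(z)=\int_{\mathbb R} e^{-\nu|z-y|}|g-\tilde g|\,dy$. The Green function bounds and the resolvent identity give
$$
|u-\tilde u|+|u'-\tilde u'|+|U-\tilde U|\lesssim\Delta(z),\qquad |R_\infty-\tilde R_\infty|\lesssim e^{-\nu|z-y|}\Delta(z). \tag{9}
$$
The difference $u-U$ solves a homogeneous equation of the same kind with bounded boundary value. Thus
$$
|u-U|+|u'-U'|\lesssim e^{-\nu z},\qquad |R-R_\infty|\lesssim e^{-\nu z-\nu|z-y|}. \tag{10}
$$

By (9), $U$ inherits the periodicity and reflection symmetries of $g$. The soliton is unique. Indeed, the ratio $v$ of another soliton to $u$ satisfies $(u^2v')'=2gu^4v(v^2-1)$, with $u^2v'=0$ at zero. It can tend to one only if $v\equiv1$.

We now return to (2). Long sound waves will be governed by the periodic coefficients
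$$
\ell=\frac1{GU^2},\qquad \chi=2GU\,R_\infty U. \tag{11}
$$
Positivity of $R_\infty$ and the identity $R_\infty(2gU^3)=U$ show that $\ell,\chi\asymp1$. Both equal one when $g\equiv G$, so (9) yields
$$
|\ell-1|+|\chi-1|\lesssim\int_{\mathbb R} e^{-\nu|z-y|}|g-G|\,dy,\qquad \int_0^L(|\ell-1|+|\chi-1|)\lesssim|\epsilon|a. \tag{12}
$$

### B. Perturbation analysis of the soliton core

Let $P>0$ be the exponentially decaying solution of $\mathcal L_+P=0$ with $P(0)=1$. Define the pinning coefficient
$$
\kappa=P'(0).
$$
For $p=\xi P+\tilde p$ with $\tilde p(0)=0$, the quadratic form splits as
$$
\langle\mathcal L_+p,p\rangle=-\tfrac12\kappa|\xi|^2+\langle\mathcal L_+\tilde p,\tilde p\rangle. \tag{13}
$$
On the line, $\mathcal L_+$ is therefore invertible exactly when $\kappa\ne0$. It is positive for $\kappa<0$ and has one negative direction for $\kappa>0$.

The Wronskian $u'P'-u''P$ is constant in each layer and vanishes at infinity. At an interface it jumps by $-2u^3P$ times the jump of $g$. With $z_j=a/2+jL$, this gives
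$$
u'(0)\kappa=2\epsilon\sum_{j\ge0}\left[(u^3P)(z_j)-(u^3P)(z_j+b)\right]. \tag{14}
$$

**For large $a$ and every $b>0$, $\kappa$ has the sign of $\epsilon$.** To prove this, let $P_\pm$ be the positive null solutions of $-\frac12\partial_z^2+3gU^2-1$ that decay at $\pm\infty$. They satisfy
$$
P_-'/P_--P_+'/P_+=2/R_\infty(z,z)\ge c.
$$
Reflection about the midpoint of $[z_j,z_j+b]$ exchanges $P_\pm$, up to constants, and preserves $U$. The integral of $(\log U^3P_+)'$ over this layer is therefore at most $-cb$. Moreover,
$$
\frac{P'}P-\frac{P_+'}{P_+}=-6\int_z^\infty g(u^2-U^2)\frac{P(y)P_+(y)}{P(z)P_+(z)}\,dy=O(e^{-\nu z}).
$$
Together with (10), this bounds the increment of $\log(u^3P)$ across the layer by $-cb+Cbe^{-\nu a/2}<0$. Every bracket in (14) is thus positive.

We also need the decaying solution $Q$ of $\mathcal L_-Q=P$. For $g\equiv1$, one has $P=\operatorname{sech}^2z$ and $Q=\tanh z-1$. We measure the departure from this case by
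$$
d=|u'(0)-1|+\int_0^\infty(1+z)|V-\tanh^2z|\,e^{-2z}dz\lesssim|\epsilon|e^{-ca}, \tag{15}
$$
where the bound follows from (9) with $\tilde g\equiv1$.

The relevant difference equations are
$$
P-\operatorname{sech}^2z=-3R\left[(V-\tanh^2z)\operatorname{sech}^2z\right]
$$
and
$$
\mathcal L_-(Q-\tanh z+1)=P-\operatorname{sech}^2z-(V-\tanh^2z)(\tanh z-1).
$$
The equation $\mathcal L_-w=0$ has the bounded solution $u$ and a second solution of at most linear growth. By variation of constants, the decaying solution of $\mathcal L_-w=f$ satisfies $|w|+|w'|\lesssim\int_z^\infty(1+y)|f|\,dy$. Consequently $|Q|+|Q'|\lesssim e^{-\nu z}$, and
$$
|\kappa|+|Q(0)+1|+|Q'(0)-1|+|\langle P,Q\rangle+\tfrac12|\lesssim d. \tag{16}
$$

### C. Stitching of solutions across wide layers

In this subsection $G>1$, $a$ is large, $\epsilon a\ge c$ and $b\ge a^2$.

First consider a single interface, with $g=1$ for $z<0$ and $g=G$ for $z>0$. With $x_0=\operatorname{artanh}r$, the background is exactly
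$$
U=\tanh(x_0-z)\quad(z<0),\qquad U=r^2\coth(x_0+z)\quad(z>0).
$$
Subtract the limiting value on each side. The remaining integral of $U^2$ is $-(1-r)(1-r^3)$, and so is that of $\ell$. Direct substitution gives $R_\infty U=(U+zU')/2$, so the corresponding integral of $\chi$ is $-\frac G2(1-r)(1-r^3)$.

A period contains two interfaces. Comparison by (9) therefore gives
$$
\int_0^L\ell=L-B+o_*,\qquad \int_0^L\chi=L+A+o_*. \tag{17}
$$

Next consider a single layer, with $g=1$ for $|z|<a/2$ and $g=G$ elsewhere. Inside it, take the solution of $u'^2=(1-u^2)^2-E$ given by
$$
u=\sqrt{1-\sqrt E}\;\operatorname{sn}\!\left(z\sqrt{1+\sqrt E},\,k\right),\qquad k^2=\frac{1-\sqrt E}{1+\sqrt E},
$$
where $0<E\le a^{-3}$. Outside, take $u=G^{-1/2}\coth(z-\text{const})$, for which $u'=(1-Gu^2)/\sqrt G$.

The two pieces join with a common derivative on the descending part of the elliptic function, at the height $u_I$ given by $u_I^4=G^{-1}-E/\epsilon$. This happens at
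$$
z=H(E)=\frac{2K(k)}{\sqrt{1+\sqrt E}}-\int_0^{u_I}\frac{dx}{\sqrt{(1-x^2)^2-E}} .
$$
We use the standard expansion
$$
K=\log(4/k')+\tfrac14k'^2\left[\log(4/k')-1\right]+O(k'^4\log k'),\qquad k'^2=1-k^2,
$$
which may be differentiated. The terms of order $\sqrt E$ cancel. Since $1-r\asymp\epsilon\gtrsim1/a$, we find
$$
\begin{aligned}
H(E)&=\tfrac12\log(64/E)-\operatorname{artanh}r+O\big(E(a^2+|\log E|)\big),\\
H'(E)&=-\frac1{2E}+O(a^2+|\log E|).
\end{aligned}\tag{18}
$$
Thus $H(E)=a/2$ gives $E=2\Omega^2[1+O(a^2e^{-a})]$.

Now vary $E$ while translating the profile so that the interface stays fixed. The derivative of this family is a decaying null solution of $\mathcal L_+$, equal to $H'(E)u'+\partial_Eu$ near zero. Since $u'(0)=\sqrt{1-E}$, we obtain
$$
\kappa=-\frac1{2(1-E)H'(E)}=E\,[1+O(a^2e^{-a})].
$$

Restoring the other layers changes $u'(0)$ and $\kappa$ by $O(e^{-\nu b})$. This follows from (9) and the identity $\kappa-\tilde\kappa=-6\int(V-\tilde V)P\tilde P$.

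Finally, on $[0,a/2]$ the difference $w=\tanh z-u$ satisfies $|w''|\le4|w|$, $w(0)=0$ and $w'(0)=O(e^{-a})$. Hence $|w|\lesssim e^{2z-a}$ there. For the periodic lattice we conclude that
$$
\kappa=2\Omega^2[1+O(a^2e^{-a})],\qquad d\lesssim a^2e^{-a}\lesssim a^3\Omega^2. \tag{19}
$$

## IV. Stability of dark solitons

### A. The mode of negative energy

We use three consequences of standard index theory [14], and include the arguments because the continuous spectrum reaches the origin.

**(a)** *If $\kappa<0$, the soliton is exponentially unstable.*

**(b)** *If $\kappa>0$, then (5) has a nonzero even $L^2$ solution with $\omega\ne0$ and $\langle\mathcal L_+p,p\rangle\le0$. If $\omega^2$ is real, $q$ may be taken real.*

**(c)** *If (5) has a real $L^2$ solution $(p_0,q_0)$ with $\omega>0$ and $\langle\mathcal L_+p_0,p_0\rangle<0$, the soliton is linearly stable.*

Both forms $\mathcal L_\pm$ are nonnegative on functions vanishing at zero, so each has at most one negative direction. The operator $\mathcal L_-$ has an even one: its form tends to zero on long cutoffs of $|u|$, and rounding the corner at zero lowers it by a fixed amount. It has no $L^2$ kernel, as the Wronskian with $u$ shows.

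The generator of (4) is a bounded perturbation of a skew-adjoint operator. Hence $(\mathcal L_-\mathcal L_++\lambda^2)^{-1}$ is injective and bounded from $L^2$ to $H^2$ for large real $\lambda$. On even $H^1$ functions, it is self-adjoint for the product $\langle\mathcal L_+p,\tilde p\rangle$.

If $\kappa<0$, this product is definite. The form of $\mathcal L_-\mathcal L_+$ is $\langle\mathcal L_-\mathcal L_+p,\mathcal L_+p\rangle$, which has exactly one negative direction. There is thus a negative eigenvalue $\omega^2$, proving (a).

If $\kappa>0$, the product defines a Pontryagin space of index one, by (13). Pontryagin's theorem [14] states that a bounded self-adjoint operator on such a space has an eigenvector of nonpositive square. Injectivity of $\mathcal L_\pm$ excludes $\omega=0$. For real $\omega^2$ we may pass to a real or imaginary part. This proves (b).

For (c), take inner products on the line. The quantity
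$$
\langle\mathcal L_+p,p\rangle+\langle\mathcal L_-q,q\rangle+\frac{2\omega}{|\langle p_0,q_0\rangle|}\left(\langle p,q_0\rangle^2+\langle q,p_0\rangle^2\right)
$$
is conserved by (4). It is the energy with its sign reversed along the two negative vectors $(p_0,0)$ and $(0,q_0)$.

To see that it is equivalent to the norm in the definition of stability, consider either form $\mathcal L_\pm$. Split its negative vector $v$, and any form-orthogonal $x$, into positive and negative spectral parts. In the $|\mathcal L_\pm|$ norm,
$$
\|x_-\|\,\|v_-\|\le\|x_+\|\,\|v_+\|,\qquad \|v_+\|<\|v_-\|.
$$
The form is therefore uniformly positive on such $x$, which proves (c). In this case $p$ stays bounded in $H^1$ and $q$ grows at most linearly in $H^1$, so the generator also has no spectrum off the imaginary axis.

### B. Reduction to equations for sound waves

Let $\eta$ be small, and let $\omega\ne0$ be small and real or imaginary. In error terms, $\omega$ means $|\omega|$. Fix $\nu_0>0$ sufficiently small compared with $\nu$.

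Consider a solution of (5) on $z\ge0$ with $q$ real, $q'(0)=0$, and growth at most $e^{\nu_0z}$. With $\xi=p(0)$,
$$
p=\xi P+\omega Rq,\qquad p'(0)=\kappa\xi+2\omega\langle P,q\rangle. \tag{20}
$$
Set
$$
W=uQ'-u'Q=2\int_z^\infty uP,\qquad m=W(0)=1+O(d).
$$
Define a phase $\theta$ and a scaled current $I$ by
$$
J=uq'-u'q-\omega\xi W,\qquad \zeta=\omega\xi+J/m,\qquad q=u\theta+\zeta Q,\qquad I=GJ/\omega. \tag{21}
$$
Since $\zeta(0)Q(0)=q(0)$, the function $\theta$ is regular at zero. Differentiation gives the exact system
$$
\theta'=\omega\ell_1I+\frac{2\omega^2}{m}Q\,Rq,\qquad I'=-2G\omega\,u\,Rq,\qquad \ell_1=\frac{1-W/m}{Gu^2}. \tag{22}
$$
Here $\ell_1$ is bounded and $\ell_1-\ell=O(e^{-\nu z})$. We put
$$
X=(\theta,I),\qquad X^*(z)=\sup_{y\ge0}e^{-\nu_0|z-y|}|X(y)|,
$$
and write $\theta_0,I_0,J_0$ for values at zero.

*The condition at the node.* As $\zeta'(0)=0$, the condition $q'(0)=0$ reads $u'(0)\theta_0+\zeta(0)Q'(0)=0$. By (16),
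$$
q(0)=[1+O(d)]\theta_0,\qquad \omega\xi=-[1+O(d)]\theta_0-[1+O(d)]J_0. \tag{23}
$$
It follows that $|q|+|Rq|\lesssim X^*$ and $|X'|\lesssim\omega X^*$. Green's identity gives
$$
\langle P,q\rangle=\tfrac12Q'(0)q(0)+\omega\xi\langle Q,P\rangle+\omega^2\langle Q,Rq\rangle .
$$
Substituting in (20), we obtain
$$
\begin{aligned}
\omega p'(0)={}&-\kappa(\theta_0+J_0)+\omega^2(2\theta_0+J_0)\\
&+O\!\left((|\kappa|+\omega^2)\,d\,(|\theta_0|+|J_0|)+\omega^4X^*(0)\right).
\end{aligned}\tag{24}
$$
Formally imposing the radiation condition $J_0=i\omega\theta_0$ of a uniform medium recovers the characteristic equation of Refs. [2,5]. It is this condition that fails in a gap.

*Propagation.* The first equation in (22), together with $|X'|\lesssim\omega X^*$, gives
$$
\theta(y)-\theta(z)=\omega I(z)\int_z^y\ell_1+O\!\left(\omega^2(1+|y-z|)^2e^{\nu_0|y-z|}X^*(z)\right).
$$
Therefore
$$
Rq=\theta\,Ru+\omega I\,\psi+O\big((e^{-\nu_0z}+\omega^2)X^*\big),\qquad
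\psi(z)=\int_0^\infty R(z,y)u(y)\left(\int_z^y\ell_1\right)dy.
$$
By (10), replacing $R,u,\ell_1$ in $\psi$ by $R_\infty,U,\ell$ costs $O(e^{-\nu_0z})$. By (9), replacing the medium by the constant value $g(z)$ then costs $O(|\epsilon|e^{-\nu_0\operatorname{dist}(z,\Sigma)})$. For a constant medium the integral vanishes by symmetry. Also $2Gu\,Ru=\chi+O(e^{-\nu_0z})$. Hence
$$
\begin{gathered}
X'=\omega MX+O(\mathcal EX^*),\qquad M=\begin{pmatrix}0&\ell\\-\chi&0\end{pmatrix},\\
\mathcal E(z)=\omega e^{-\nu_0z}+|\epsilon|\omega^2e^{-\nu_0\operatorname{dist}(z,\Sigma)}+\omega^3 .
\end{gathered}\tag{25}
$$

*Integral identities.* For an $L^2$ solution, put $N=\sup|X|$. Sobolev's inequality gives $\|X^*\|\lesssim\|X\|+\|X'\|$, and hence $\|X^*\|\lesssim\|X\|$. Equations (21), (22) and (25) yield
$$
\langle q,Rq\rangle=\frac1{2G}\int\chi\theta^2+O(N^2+\omega\|X\|^2). \tag{26}
$$
Integrating $(\theta I)'$ yields
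$$
\int(\ell I^2-\chi\theta^2)=-\theta_0I_0/\omega+O(N^2+\omega\|X\|^2). \tag{27}
$$

### C. Modes in a Bragg gap

Let $a$ be large and $G>1$. Suppose that, for an integer $n$ and a real number $s$,
$$
\begin{gathered}
\omega L=n\pi+\omega(Ds-A),\\
\epsilon a\ge c,\qquad 0<\omega\le Ce^{-ca},\qquad 1\le n\le Ca,\qquad |Ds|\le Ca .
\end{gathered}\tag{28}
$$
Then $L$ is exponentially large, so Section III C applies. Also $D\asymp\epsilon a$.

Let $\mathsf T$ be the propagator of $X'=\omega MX$ over $[0,L]$. Factor out the rotation through the angle $\omega z$, which is the propagator when $\ell=\chi=1$. By (12), the remaining coefficient has integral $O(\omega a)$. It is concentrated, with exponential tails, within distance $a$ of the endpoints, where the rotation equals $\pm1+O(\omega a)$. One Duhamel iteration and (17) give
$$
(-1)^n\mathsf T=1-\omega D\begin{pmatrix}0&1-s\\ s&0\end{pmatrix}+\omega\,o_* . \tag{29}
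$$

Assume in addition that $\omega$ lies inside the gap, in the sense that
$$
0<s<1,\qquad D\sqrt{s(1-s)}\ge c. \tag{30}
$$
Define
$$
Y(s)=\sqrt{\frac s{1-s}},\qquad \varrho=\omega D\sqrt{s(1-s)} .
$$
Then $Y^{\pm1}\lesssim a$ and $\varrho\ge c\omega$.

**Up to a constant factor, there is exactly one nonzero solution with $q'(0)=0$ and growth $O(e^{\varrho z/(4L)})$. It decays exponentially.**

For existence, regard (5) as a four-dimensional Hamiltonian system in $z$. Its coefficients converge to periodic ones. The limiting Floquet multipliers occur in reciprocal pairs, so at least two lie in the closed unit disk. By the roughness theorem for exponential dichotomies [15], for every $\gamma>0$ the solutions of size $O(e^{\gamma z})$ form a space of dimension at least two. The condition $q'(0)=0$ removes at most one dimension.

For any such solution, write
$$
Z_j=(-1)^{nj}X(jL)=\alpha_j(1,Y)+\tilde\alpha_j(1,-Y).
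$$
The integral of $\mathcal E$ is $O(\omega)$ on the first cell and $O(a\omega^2)$ on every other cell. If $x_j$ is the supremum of $X^*$ on cell $j$, then (25) and (29) give
$$
\alpha_{j+1}=(1-\varrho)\alpha_j+f_j,\qquad \tilde\alpha_{j+1}=(1+\varrho)\tilde\alpha_j+\tilde f_j,
$$
with
$$
|f_j|+|\tilde f_j|\le o_*(\mathbf 1_{j=0}+\omega)x_j .
$$
Within cell $j$, we also have $|X(z)|=|Z_j|+o_*x_j$.

For $k\ge0$, introduce the weight $w_k(z)=\exp[\varrho(k-|z/L-k|)/2]$. The quantity $\sup w_kX^*$ is finite and at most $2\sup_jw_k(jL)|Z_j|$. Sum the first recurrence forward and the second backward. Since $\omega/\varrho\lesssim1$,
$$
\sup_jw_k(jL)\left|Z_j-\alpha_0(1-\varrho)^j(1,Y)\right|\le o_*\sup_jw_k(jL)|Z_j|,
$$
uniformly in $k$. Absorbing the right side and letting $k\to\infty$ gives
$$
Z_j=\alpha_0\left[(1-\varrho)^j(1,Y)+o_*e^{-\varrho j/2}\right]. \tag{31}
$$
This proves uniqueness and decay. We normalize by $\theta_0=1$, so that $I_0=Y+o_*$ and $N\lesssim a$. Uniqueness and the locally uniform bound (31) imply that the solution depends continuously on $\omega$.

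*The eigenvalue condition.* Put
$$
h(s)=s-\beta_nY(s),\qquad \tau=\frac{L+A-n\pi/\Omega}{D}.
$$
By (19) and (24), $p'(0)=0$ forces $\omega/\Omega=1+o_*$. Whenever $\frac12\le\omega/\Omega\le2$, the same equations give
$$
\omega p'(0)=2(1+J_0)\left[\omega^2\left(1-\frac{\omega Y}{2G}\right)-\Omega^2+\omega^3o_*\right].
$$
The bracket is a positive multiple of $\Omega^{-1}-\omega^{-1}-Y/(4G)+o_*$. Multiplying by $n\pi/D$ and using (28), we find
$$
p'(0)=(\text{positive factor})\times[h(s)-\tau+o_*]. \tag{32}
$$

*The energy of the mode.* Suppose that $p'(0)=0$. Equations (19) and (23) give $\kappa\xi^2/2=1+o_*$. Equations (12), (26), (27) and (31) give
$$
\omega^2\langle q,Rq\rangle=\frac{\omega^2}{4G}\|X\|^2+o_*=\frac{\omega^2L}{4G}\,\frac{1+Y^2}{2\varrho}+o_*=\beta_nY'(s)+o_* ,
$$
where $Y'(s)=\frac12s^{-1/2}(1-s)^{-3/2}$. By (13) and (20),
$$
\langle\mathcal L_+p,p\rangle=-h'(s)+o_* . \tag{33}
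$$
Thus the mode has negative energy when the negative contribution of the core outweighs the energy of the trapped sound.

### D. Stability inside the windows

The function $Y'$ is convex and has its minimum $1/\beta_*$ at $s=\frac14$. For $\beta_n<\beta_*$, the derivative $h'$ is therefore concave, at most one, and positive exactly on $(s_-,s_+)$. At the endpoints, $\beta_nY=Y/Y'=2s(1-s)$, so $h(s_\pm)=\tau_\pm$.

Assume the hypotheses of part 2 of Theorem 1, and set $\delta'=\delta/D$. Then $\tau_-+\delta'\le\tau\le\tau_+-\delta'$. Choose $s_1<s_2$ in $(s_-,s_+)$ with
$$
h(s_1)=\tau-\delta'/2,\qquad h(s_2)=\tau+\delta'/2 .
$$
Both points are at least $\delta'/2$ from the endpoints, and $\max h'\ge2\delta'$. By concavity, $h'\ge\delta'^2$ on $[s_1,s_2]$.

For $s$ in this interval, define $\omega$ by $n\pi/\omega=L+A-Ds$. Then $\omega/\Omega=1+o_*$. The inequality $\beta_n<\beta_*$ gives $n\lesssim D\asymp\epsilon a$, so (28) holds. Condition (30) holds because
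$$
D\sqrt{s(1-s)}\ge D\beta_n/2\ge\pi/(8G).
$$

Choose $c_0$ small and $a_0$ large, so that the errors in (32) and (33) are below $\delta'^2/2$. By (32), $p'(0)$ vanishes at some $s\in(s_1,s_2)$. The even extension of this solution is an eigenfunction, and its energy is negative by (33). Statement (c) proves part 2 of Theorem 1.

### E. Instability outside the windows

Part 1 of Theorem 1 follows from (a) and the sign of $\kappa$.

Now let $\eta$ be small and $\kappa>0$, with no other restriction on $a$ or $L$. Take the mode supplied by (b). If $\omega^2\notin\mathbb R$, there is an oscillatory instability. We assume that $\omega^2$ is real and show that $L$ must lie in a window.

*The frequency is small.* By (13) and (20),
$$
|\omega|^2\langle q,Rq\rangle\le\tfrac12\kappa|\xi|^2,\qquad |\langle\mathcal L_-q,q\rangle|=|\langle\mathcal L_+p,p\rangle|\le\tfrac12\kappa|\xi|^2 .
$$
The second inequality gives $\|q'\|^2\le2\|q\|^2+\kappa|\xi|^2$. Since $\langle q,Rq\rangle\asymp\|q\|_{H^{-1}}^2$, interpolation yields
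$$
\|q\|_{H^1}^2\lesssim\kappa|\xi|^2(1+|\omega|^{-2}).
$$
Also $\|p-\xi P\|\lesssim\sqrt\kappa\,|\xi|$. Pairing $\mathcal L_-q=\omega p$ with $P$ therefore gives $|\omega\xi|\lesssim\|q\|_{H^1}$. As $\xi\ne0$, it follows from (15) and (16) that
$$
|\omega|^4\lesssim\kappa\lesssim|\epsilon|e^{-ca},\qquad |\omega|(1+a)\lesssim\eta^{1/4}. \tag{34}
$$
Section IV B now applies. Below, $o(1)$ refers to $\eta\to0$.

*The frequency is real.* If $\omega$ were imaginary, $\theta$ would be real and $I$ imaginary. Equation (27) would give
$$
N^2\lesssim|\omega|\|X\|^2\lesssim|\theta_0|N+|\omega|N^2,
$$
so that $N\lesssim|\theta_0|$. Equation (24) would then read $(\kappa+2|\omega|^2)[1+o(1)]\theta_0=0$, forcing the mode to vanish. We may thus take $\omega>0$.

*The mode is confined.* Equations (20) and (23) give $\kappa\xi^2=2|\omega\xi\langle P,q\rangle|\lesssim N^2$. Hence $\|q\|$ and $\|\theta\|$ are $O(N/\omega)$. Equation (27) gives the same bound for $\|I\|$, so
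$$
\|X\|^2\lesssim N^2/\omega^2 . \tag{35}
$$
On an interval of length $S$,
$$
\int\mathcal E\lesssim\omega+S\omega^2\left(\frac{|\epsilon|}{1+L}+\omega\right). \tag{36}
$$
By (12) and (25), $|X|$ varies on that interval by at most
$$
CN\left[\omega(1+a)+S\left(\omega|\epsilon|a/L+\eta\omega^2+\omega^3\right)\right].
$$
Let $|X(z_*)|=N$. By (35), $|X|$ falls to $N/2$ within distance $C/\omega^2$ to the right of $z_*$. In view of (34), this requires
$$
\omega L\lesssim|\epsilon|a. \tag{37}
$$
In particular, $\omega^2L=o(1)$, and $|X|$ varies by $o(1)N$ over any one period.

*The frequency lies in a gap.* Let $e^{\rho L}$ be the spectral radius of $\mathsf T$, and let $\mathsf T^\circ$ be its traceless part. Since $\det\mathsf T=1$,
$$
\mathsf T^j=\tfrac12\operatorname{tr}(\mathsf T^j)+\gamma_j\mathsf T^\circ,\qquad |\gamma_j|\le je^{j\rho L}.
$$
If $\det\mathsf T^\circ>0$, then $\rho=0$ and $|\gamma_j|\le(\det\mathsf T^\circ)^{-1/2}$.

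By (12), $\mathsf T$ differs from the rotation through $\omega L$ by $O(\omega|\epsilon|a)$. For small $\omega L$, we also have $\mathsf T=1+\omega\int_0^LM+O(\omega^2L^2)$. We can therefore choose $c_1$ small and $C_1$ large so that one of the following holds.

- **Nonresonant case:** $\omega L\le c_1$ or $|\sin\omega L|\ge C_1\omega|\epsilon|a$. Then $\det\mathsf T^\circ\asymp\|\mathsf T^\circ\|^2>0$, so $\rho=0$ and $\|\mathsf T^j\|\lesssim1$.
- **Resonant case:** $\omega L>c_1$ and $|\sin\omega L|<C_1\omega|\epsilon|a$. Then $\|\mathsf T^j\|\lesssim(1+j\omega|\epsilon|a)e^{j\rho L}$.

The one-period propagator based at $z_*$ is conjugate to $\mathsf T$ by a uniformly bounded matrix of determinant one. It obeys the same bounds.

Take $S=\Lambda/\omega^2$, with $\Lambda\ge1$ a constant to be fixed, and suppose that $\rho S\le1$. Put $X_j=X(z_*+jL)$. By Duhamel's formula and (36), the error made by dropping the remainder in (25) over a distance $2S$ is
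$$
O\big(\Lambda(\eta+\omega)N\big)\quad\text{or}\quad O\big(\Lambda^2(1+a)\omega N\big)
$$
in the two cases, respectively. For fixed $\Lambda$, both are $o(1)N$.

The Cayley–Hamilton identity $1=\operatorname{tr}(\mathsf T^j)\mathsf T^j-\mathsf T^{2j}$ now gives
$$
N\le C(|X_j|+|X_{2j}|)+o(1)N,\qquad 1\le j\le S/L,
$$
with $C$ independent of $\Lambda$. Square and sum this inequality. Using the small variation of $|X|$ over a period and (35), we obtain
$$
SN^2\lesssim\|X\|^2\lesssim N^2/\omega^2 .
$$
This is false if $\Lambda$ is fixed large and $\eta$ is then taken small.

Hence $\rho>\omega^2/\Lambda$, and we are in the resonant case. Equation (37) gives
$$
|\epsilon|a\ge c. \tag{38}
$$
Since $\eta$ is small, $a$ must be large. As $\kappa>0$, Section III B then gives $G>1$.

The resonance condition, (34) and (37) now imply (28) for suitable $n$ and $s$. By (29),
$$
\omega^2\left[D^2s(1-s)+o_*\right]=-\det\mathsf T^\circ=\sinh^2(\rho L)\ge c\,\omega^2 .
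$$
This proves (30).

*The period lies in a window.* The mode is a multiple of the solution of Section IV C. Equations (32) and (33) give
$$
\tau=h(s)+o_*,\qquad \beta_nY'(s)\le1+o_* .
$$
Choose $\beta'=\beta_n+o_*$ with $\beta'Y'(s)\le1$. Then $\beta'\le\beta_*$ and $s\in[s_-(\beta'),s_+(\beta')]$. Since $s-\beta'Y(s)$ increases on this interval,
$$
\tau_-(\beta')-o_*\le\tau\le\tau_+(\beta')+o_* .
$$
The functions $\tau_\pm$ extend to continuous semialgebraic functions on $[0,\beta_*]$ and are constant beyond it. They are therefore Hölder continuous, and we may replace $\beta'$ by $\beta_n$. Thus
$$
\beta_n\le\beta_*+o_*,\qquad L_n^--o_*\le L\le L_n^++o_* .
$$
After decreasing $c_0$ if necessary, this proves part 3 and completes the proof of Theorem 1.

### F. Weak contrast

Take $\Gamma=2$. For $a\ge a_0$ and small $\epsilon>0$, Eq. (6) gives $GD=2\epsilon a[1+O(\epsilon)]$. Hence
$$
\frac{\beta_1}{\beta_*}=\frac{\pi}{3\sqrt3\,\epsilon a}\,[1+O(\epsilon)].
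$$

If $\epsilon a\ge\pi/(3\sqrt3)+\vartheta$, the width of the first window is bounded below in terms of $\vartheta$. Meanwhile $a\to\infty$ and $\delta\to0$ as $\epsilon\to0$. This proves part 1 of Theorem 2.

Suppose instead that $\epsilon a\le\pi/(3\sqrt3)-\vartheta$. For $a$ above some $a_1(\vartheta)$, Theorem 1 gives instability for every $L$, because either $G<1$ or $\beta_1>\beta_*+\delta$. For $a\le a_1(\vartheta)$ and $|\epsilon|$ small, (38) is impossible. The soliton then has an oscillatory instability if $\kappa>0$ and an exponential one if $\kappa<0$. This completes the proof of Theorem 2.

Finally, fix $a$ and $L$ and let $\epsilon\to0$. Equation (14) gives
$$
\kappa=\tfrac12\epsilon M''+o(\epsilon),\qquad M''=4\sum_{j\in\mathbb Z}\left(\tanh^3-\tanh^5\right)(jL+a/2).
$$
Here $M''$ is the coefficient computed in Ref. [5]. The prediction made there is thus correct in this limit: the instability is oscillatory for $\epsilon M''>0$ and exponential for $\epsilon M''<0$.

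## V. Conclusions and future directions

We have proved that a periodic, piecewise-constant repulsive nonlinearity supports linearly stable dark solitons at every nonzero contrast. For wide layers, Eq. (7) locates all the stable periods up to exponentially small errors. For weak lattices, instability at all nondegenerate periods gives way to stability windows at
$$
\frac{g_1-g_0}{g_0}\,\sqrt\mu\,L_1=\frac{\pi}{3\sqrt3}.
$$
First-order perturbation theory misses these windows because it is not uniform in the geometry. The width of the $n$th gap is approximately $D\Omega^2/(n\pi)$, while the radiative growth rate is of size $\Omega^2/(4G)$. The ratio of the second to the first is $\beta_n$, and widening the layer makes it small at any contrast.

Several questions remain open. We have not estimated $a_0$, and the windows established here occur at periods exponentially large in $a$. Numerical continuation could show how far they extend toward short lattices. Our stability result is linear, and higher harmonics of the mode may radiate on longer time scales. It would also be interesting to apply the reduction of Section IV B to shallow optical lattices and to smooth modulations of the scattering length.
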